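\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{convention*}{Convention}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ho}{Ho}

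\title[Lie-Rinehart algebras and dg-Lie algebroids of finite rank]{Lie-Rinehart algebras $\simeq$ acyclic dg-Lie algebroids of finite rank, in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laurent-Gengoux and Louis proved that, over a field of characteristic zero, Lie-Rinehart algebras are equivalent to acyclic Lie $\infty$-algebroids up to homotopy. We extend this equivalence to any ground ring, and show that in positive characteristic all higher brackets can be removed without leaving finite rank. Over an affine algebra of characteristic $p$, every finitely generated Lie-Rinehart algebra is resolved by a dg-Lie algebroid of finite rank in each degree, unique up to strict quasi-isomorphisms. In particular, every singular foliation on an affine or projective variety of characteristic $p$ comes from a Lie algebroid. In any characteristic, the same strictification holds for Lie-Rinehart algebras with zero anchor and a finite resolution. The main step is to prove that, over any commutative ring, a Lie algebra which is finitely generated as a module is a quotient of one which is a free module of finite rank.
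\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A singular foliation, or more generally a Lie-Rinehart algebra, is seldom the module of sections of a vector bundle. It can be replaced by a projective resolution, but a lift of its bracket then satisfies the Jacobi identity only up to homotopy. This is how Lie $\infty$-algebroids enter the subject. Laurent-Gengoux, Lavau and Strobl \cite{LLS} attached a \emph{universal Lie $\infty$-algebroid} to each singular foliation that has a geometric resolution. Laurent-Gengoux and Louis \cite[Theorems 2.1 and 2.4]{LGL} then treated any commutative algebra $\cO$ over a field of characteristic zero. They proved that every free resolution of a Lie-Rinehart algebra carries such a structure, that this structure is terminal up to homotopy, and that an equivalence of categories results.

It is natural to ask whether the characteristic matters, and whether the higher brackets are needed. In characteristic zero, Nuiten \cite{Nuiten} showed that they can be removed, but his dg-Lie algebroids are built from free Lie algebras and have infinite rank in general. In finite rank the problem is of another nature. Its first step is already the question of Androulidakis and Zambon \cite{AZ}: is a singular foliation locally the image of the anchor of a Lie algebroid? Even for vector fields vanishing to a given order at a point, the answer is recent \cite{DHKQ}.

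We show that in positive characteristic the finite rank problem has a positive solution on every affine variety. Say that $\cO$ has \emph{enough constants} if it is a finitely generated module over the subring killed by all its derivations over the ground ring.
\begin{enumerate}
\item Theorem \ref{thm:existence} extends the existence theorem of \cite{LGL} to all ground rings and all projective resolutions. When $\cO$ has enough constants, it replaces a resolution of finite rank by a \emph{dg-Lie algebroid of finite rank}, of no greater length, provided that the characteristic is positive or the length is finite.
\item Theorem \ref{thm:universal} gives the matching universal property, in which morphisms are strict and all intermediate objects are again dg-Lie algebroids of finite rank.
\end{enumerate}
We obtain in this way a universal dg-Lie algebroid of finite rank
\begin{enumerate}
\item[a)] for every finitely generated Lie-Rinehart algebra on an affine variety of characteristic $p$, smooth or not, and in particular for every singular foliation on it;
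\item[b)] globally, for every coherent sheaf of Lie-Rinehart algebras on a projective variety of characteristic $p$;
\item[c)] in any characteristic, for every finitely generated Lie-Rinehart algebra with zero anchor on a smooth affine variety.
\end{enumerate}
Foliations are not assumed to be saturated or closed under $p$-th powers. The assumption on constants cannot simply be dropped (Proposition \ref{prop:counter}), and our results do not address the question of \cite{AZ} over $\mathbb R$.

The closest earlier results are those of \cite{LGL} and \cite{Nuiten}, together with the homotopical treatments of Fr\'egier and Juarez-Ojeda \cite{FJ} and of Pi\v stalo \cite{Pistalo}. All of them are in characteristic zero. Removing that assumption from the existence theorem only requires arranging the obstruction argument of \cite{LLS,LGL} so that no division occurs. The substance of this article is the strictification in finite rank. It rests on Theorem \ref{thm:cover}, a counterpart of the Ado--Iwasawa theorem with quotients in place of embeddings, which to our knowledge is new. We borrow Jacobson's central elements in enveloping algebras \cite{Jacobson}, fibre products modelled on dilatations of group schemes, Noether normalization over $\Z$ \cite{BE,CMPT,GLL}, the Tate--Quillen process of killing cycles, and a calculus of fractions in the style of Brown \cite{Brown}.

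Section \ref{sec:def} contains the definitions and two operations on dg-Lie algebroids. The main results are stated and then proved in Section \ref{sec:main}. Section \ref{sec:ex} gives applications and two examples showing the limits of the statements.

\begin{convention*}
$\K$ is any commutative unital ring, $\cO$ is a commutative unital $\K$-algebra, and $\Der(\cO)$ denotes its $\K$-linear derivations. A ring has \emph{positive characteristic} if it is killed by an integer $N\geq2$. \emph{Finite} always means finitely generated as a module. Lie brackets are alternating.
\end{convention*}

\noindent Complexes have the form $\cdots\to E_1\to E_0$; our $E_i$ is the module $\mathcal E_{-i-1}$ of \cite{LGL}. A complex has \emph{finite rank} if every $E_i$ is finite projective, and \emph{length at most $l$} if $E_i=0$ for $i>l$.

\section{Lie-Rinehart algebras, Lie $\infty$-algebroids and dg-Lie algebroids}\label{sec:def}

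\subsection{Lie-Rinehart algebras and constants}

A \emph{Lie-Rinehart algebra} is an $\cO$-module $\A$ with a Lie $\K$-algebra structure and an $\cO$-linear Lie algebra morphism $\rho\colon\A\to\Der(\cO)$, the \emph{anchor}, such that $[a,fb]=\rho(a)[f]\,b+f[a,b]$. It is a \emph{Lie algebroid} if $\A$ is projective. Morphisms are $\cO$-linear and preserve brackets and anchors. A \emph{representation} is an $\cO$-module $M$ with a Lie algebra action of $\A$ such that
\[(fa)\cdot m=f(a\cdot m),\qquad a\cdot(fm)=\rho(a)[f]\,m+f(a\cdot m).\]
For instance, $\ker\rho$ is a representation.

\begin{definition}
The ring of \emph{constants} is $\cR=\{f\in\cO\mid \delta[f]=0\text{ for all }\delta\in\Der(\cO)\}$. We say that $\cO$ has \emph{enough constants} if it is a finite $\cR$-module.
\end{definition}

\begin{example}\label{ex:constants}
If $N\cdot1=0$ in $\K$, every $N$-th power is a constant. Hence a $\K$-algebra generated by $x_1,\dots,x_d$, or a localization of it, is spanned over $\cR$ by the $N^d$ monomials with exponents less than $N$. The same holds for $\K[[x_1,\dots,x_d]]$. In any characteristic, there are enough constants when $\K=\cO$. This is the case of Lie-Rinehart algebras with zero anchor.
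\end{example}

Every Lie-Rinehart algebra $\A$ is a Lie $\cR$-algebra. A morphism of Lie $\cR$-algebras $\g\to\A$ extends to a morphism of Lie-Rinehart algebras $\cO\otimes_\cR\g\to\A$, where the source has the bracket of an action algebroid:
\begin{equation}\label{eq:action}
[f\otimes x,g\otimes y]=fg\otimes[x,y]+f\rho(x)[g]\otimes y-g\rho(y)[f]\otimes x.
\end{equation}
Likewise, a $\g$-module $W$ gives a representation $\cO\otimes_\cR W$ of $\cO\otimes_\cR\g$, and a $\g$-module map from $W$ to a representation extends to a map of representations.

\subsection{Lie $\infty$-algebroids over a ring}\label{sec:infty}

When dealing with the brackets $\ell_k$, we give $E_i$ the degree $-i-1$, as in \cite{LGL}. A multilinear map is called \emph{symmetric} if it is graded symmetric and vanishes when two arguments equal the same element of odd degree. Symmetric $\cO$-multilinear maps in $k$ arguments are the linear maps on $\bigodot^kE$, where $\bigodot E$ is the exterior algebra of the odd part tensored with the symmetric algebra of the even part. If $E$ is a complex of projective modules, so is $\bigodot^kE$. For symmetric maps $A$ and $B$, with $B$ of arity $j$, a symmetric map is defined by
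\[(A\circ B)(x_1,\dots,x_n)=\sum_\sigma\epsilon(\sigma)\,A\big(B(x_{\sigma(1)},\dots,x_{\sigma(j)}),x_{\sigma(j+1)},\dots,x_{\sigma(n)}\big),\]
where $\sigma$ runs over the $(j,n-j)$-shuffles and $\epsilon(\sigma)$ is the Koszul sign.

\begin{definition}\label{def:infty}
A \emph{Lie-Rinehart $\infty$-algebra} is a complex of $\cO$-modules $(E,\dd=\ell_1)$ with a linear map $\rho\colon E_0\to\Der(\cO)$, extended by zero, and symmetric $\K$-multilinear brackets $\ell_k$ of degree $+1$, such that:
\begin{enumerate}
\item[(i)] $\ell_k$ is $\cO$-multilinear for $k\neq2$, and $\ell_2(x,fy)=\rho(x)[f]\,y+f\ell_2(x,y)$;
\item[(ii)] $\rho\,\dd=0$, and $\rho(\ell_2(x,y))=[\rho(x),\rho(y)]$ for $x,y\in E_0$;
\item[(iii)] $\ell\circ\ell=0$, where $\ell=\sum_{k\geq1}\ell_k$.
\end{enumerate}
It is a \emph{Lie $\infty$-algebroid} if all $E_i$ are projective, and it is \emph{acyclic} if $H_i(E)=0$ for $i\geq1$.
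\end{definition}

Over a field of characteristic zero, these are the Lie $\infty$-algebroids of \cite{LGL}. In this article all \emph{morphisms} are strict: they are linear chain maps preserving the anchor and every bracket. Fibre products are computed on the underlying complexes. Lie-Rinehart algebras are the objects concentrated in $E_0$, and $E\to H_0(E)$ is a morphism onto such an object. A Lie $\infty$-algebroid equipped with a quasi-isomorphism onto a Lie-Rinehart algebra $\A$ is called \emph{universal for $\A$}.

\subsection{dg-Lie algebroids}

\subsubsection{Definition}
When dealing with the bracket $[\cdot,\cdot]$, we give $E_i$ the degree $i$. We use the usual notion of graded Lie algebra over a ring \cite[Chapter 8]{Neisendorfer}. The bracket is graded skew-symmetric, satisfies the graded Jacobi identity, and $[x,x]=0$ for even $x$. Odd elements have a square $x^{[2]}$, a quadratic map with polar form $[\cdot,\cdot]$ such that $[x^{[2]},y]=[x,[x,y]]$ and $[x,x^{[2]}]=0$. Morphisms preserve squares, and derivations satisfy $D(x^{[2]})=[Dx,x]$. If $2$ is invertible, then $x^{[2]}=\frac12[x,x]$.

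\begin{definition}
A \emph{dg-Lie-Rinehart algebra} is a complex of $\cO$-modules $(E,\dd)$ in which $E_0$ is a Lie-Rinehart algebra, $E_+=\bigoplus_{i\geq1}E_i$ is a graded Lie $\cO$-algebra on which $E_0$ is represented by derivations, and $\dd$ is a derivation of $E_0\ltimes E_+$ with $\rho\,\dd=0$. It is a \emph{dg-Lie algebroid} if all $E_i$ are projective.
\end{definition}

Setting $\ell_2(x,y)=(-1)^i[x,y]$ for $x\in E_i$ makes a dg-Lie algebroid into a Lie $\infty$-algebroid with $\ell_k=0$ for all $k\geq3$.

\subsubsection{Two operations}
Write $\mathbb L(V)$ for the free graded Lie algebra on $V$, and $*$ for the coproduct. Call a dg-Lie algebroid \emph{standard} if $E_0$ is finite free and $E_+\cong\cO\otimes_\Z\n$ as a graded Lie algebra, for some graded Lie $\Z$-algebra $\n$ which is finite free in each degree.

\begin{lemma}\label{lem:cells}
Let $E$ be standard and $n\geq1$. Let $V$ be a finite free representation of $E_0$, placed in degree $n$, and let $\varphi\colon V\to E_{n-1}$ be linear and equivariant, with $\dd\varphi=0$ and $\rho\varphi=0$. Then
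\[E\langle V\rangle=E_0\ltimes\big(E_+*\mathbb L(V)\big),\qquad \dd|_V=\varphi,\]
is a standard dg-Lie algebroid that agrees with $E$ in degrees less than $n$. A morphism $\pi\colon E\to G$ of dg-Lie-Rinehart algebras and an equivariant linear map $\psi\colon V\to G_n$ with $\dd\psi=\pi\varphi$ define a morphism $E\langle V\rangle\to G$.
\end{lemma}

\begin{proof}
Put $\mathfrak N=E_+*\mathbb L(V)$. A derivation $D$ of $\mathfrak N$ over $\delta\in\Der(\cO)$ amounts to a morphism $\mathrm{id}+\varepsilon D\colon\mathfrak N\to\mathfrak N[\varepsilon]/(\varepsilon^2)$, where $f\in\cO$ acts on the target by $f+\varepsilon\delta[f]$. By the universal property of $\mathfrak N$, the action of each $x\in E_0$ on $E_+$ and $V$ therefore extends uniquely. Using an odd $\varepsilon$, we obtain in the same way an $\cO$-linear derivation $\dd\colon\mathfrak N\to\ker\rho\ltimes\mathfrak N$, where $\ker\rho\subset E_0$. The axioms of a representation, the equivariance of $\dd$, the identity $\dd^2=0$ and the last assertion are all equalities of derivations which hold on $E_+$ and $V$.

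It remains to see that $\n*\mathbb L(\Z^m)$, with $m$ the rank of $V$, is free over $\Z$. It is finitely generated in each degree, and its formation commutes with base change. Over a field, the Poincar\'e--Birkhoff--Witt theorem \cite[Chapter 8]{Neisendorfer} says that the enveloping algebra of a positively graded Lie algebra $\mathfrak m$ has Hilbert series
\[\prod_{i\text{ odd}}(1+t^i)^{\dim\mathfrak m_i}\prod_{i\text{ even}}(1-t^i)^{-\dim\mathfrak m_i},\]
and this series determines the numbers $\dim\mathfrak m_i$. The enveloping algebra of our coproduct is the free product of that of $\n$ with a tensor algebra, so its Hilbert series is the same over every field. Finally, a finitely generated abelian group with the same dimension over all prime fields is free.
\end{proof}

\begin{lemma}\label{lem:pullback}
Let $E$ be standard, and let $q\colon E_0'\to E_0$ be a surjective morphism of Lie-Rinehart algebras with finite free kernel $K$. Then
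\[E_0',\qquad E_1'=\{(y,x)\in E_1\times E_0'\mid \dd y=q(x)\},\qquad E_i'=E_i\quad(i\geq2)\]
form a standard dg-Lie algebroid, and the projection $E'\to E$ is a morphism.
\end{lemma}

\begin{proof}
Put $\dd(y,x)=x$, and send $z\in E_2$ to $(\dd z,0)$. For $(y,x)\in E_1'$ we have $\rho(x)=0$, so $E_1'$ is a representation of $E_0'$. Brackets and squares of elements of positive degree lie in degrees $\geq2$, and are computed in $E$. The derivation rule for $\dd$ needs checking only on the second component of $E_1'$. There it reads $[x_1,x_2]+[x_2,x_1]=0$ for a bracket and $[x,x]=0$ for a square. A linear splitting of $E_1'\to E_1$ identifies $E_+'$ with the product of $E_+$ and the abelian algebra $K$ in degree $1$. Hence $E'$ is standard.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The main theorems about universal dg-Lie algebroids}

\subsubsection{Existence Theorem \ref{thm:existence}}

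The first item below is \cite[Theorem 2.1]{LGL} without any assumption on $\K$. The second is our main result.

\begin{theorem}\label{thm:existence}
Let $\A$ be a Lie-Rinehart algebra over $\cO$, and let $C\to\A$ be a projective resolution.
\begin{enumerate}
\item $C$ carries a Lie $\infty$-algebroid structure which is universal for $\A$.
\item Assume that $\cO$ has enough constants and that $C$ has finite rank. If $\cO$ has positive characteristic, or if $C$ has finite length, then $\A$ has a universal dg-Lie algebroid of finite rank, whose length is at most that of $C$.
\end{enumerate}
\end{theorem}

Finite modules over a Noetherian ring have resolutions of finite rank, so Example \ref{ex:constants} gives:

\begin{corollary}\label{cor:affine}
Let $\cO$ be a finitely generated algebra over a field $\K$ of characteristic $p>0$. Every finite Lie-Rinehart algebra $\A$ over $\cO$ has a universal dg-Lie algebroid of finite rank, whose length is the projective dimension of $\A$.
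\end{corollary}

The hardest term to construct is $E_0$. It is provided by the next theorem.

\begin{theorem}\label{thm:cover}
For every $n$ there is an integer $\nu(n)$ with the following property. Over any commutative ring $R$, a Lie $R$-algebra spanned by $n$ elements is a quotient of a Lie $R$-algebra which is a free module of rank $\nu(n)$.
\end{theorem}

Applying it over $\cR$ and using \eqref{eq:action}, we obtain:

\begin{corollary}\label{cor:AZ}
If $\cO$ is spanned by $m$ elements over its constants, every Lie-Rinehart algebra spanned by $n$ elements over $\cO$ is a quotient of a Lie algebroid which is a free module of rank $\nu(mn)$.
\end{corollary}

\subsubsection{Universality Theorem \ref{thm:universal} and corollaries}

The homotopies of \cite{LGL} are constructed by integration in a parameter, which is not available here. We use instead the localization $\Ho(\mathbf C)$ of a category $\mathbf C$ at its quasi-isomorphisms. Consider the following categories, all with strict morphisms:
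\begin{enumerate}
\item[(I)] Lie $\infty$-algebroids, for arbitrary $\cO$;
\item[(II)] dg-Lie algebroids of finite rank, when $\cO$ has enough constants and positive characteristic;
\item[(III)] dg-Lie algebroids of finite rank and finite length, when $\cO$ has enough constants.
\end{enumerate}

\begin{theorem}\label{thm:universal}
Let $\mathbf C$ be one of these categories, or its full subcategory of acyclic objects. Let $E'$ and $E$ belong to $\mathbf C$, with $E$ universal for $\A$.
\begin{enumerate}
\item Every morphism $\alpha\colon H_0(E')\to\A$ is induced by a diagram $E'\leftarrow T\to E$ in $\mathbf C$ whose left arrow is a surjective quasi-isomorphism.
\item The map $H_0\colon\Hom_{\Ho(\mathbf C)}(E',E)\to\Hom(H_0(E'),\A)$ is bijective.
\end{enumerate}
\end{theorem}

\begin{corollary}
Under the assumptions of Theorem \ref{thm:existence}(2), every universal Lie $\infty$-algebroid of $\A$ is joined by two strict quasi-isomorphisms to a dg-Lie algebroid of finite rank.
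\end{corollary}

\subsubsection{The equivalences of categories}

Theorem \ref{thm:universal} says that $H_0$ is fully faithful on acyclic objects, and Theorem \ref{thm:existence} describes its essential image.

\begin{corollary}
The functor $H_0$ is an equivalence from the localization of the acyclic objects of \emph{(I)}, \emph{(II)} or \emph{(III)} to, respectively, the category of
\begin{enumerate}
\item[(I)] all Lie-Rinehart algebras;
\item[(II)] Lie-Rinehart algebras with a resolution of finite rank;
\item[(III)] Lie-Rinehart algebras with a resolution of finite rank and finite length.
\end{enumerate}
In particular, on an affine variety of positive characteristic, finite Lie-Rinehart algebras are equivalent to acyclic dg-Lie algebroids of finite rank up to quasi-isomorphism.
\end{corollary}

\subsection{The main tool: covers of finite Lie algebras}

A \emph{cover} of a Lie $R$-algebra $L$ is a surjective morphism $\g\to L$ of Lie $R$-algebras in which $\g$ is a finite projective module. We shall use an auxiliary $\Z$-grading called \emph{weight}, which produces no signs.

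\subsubsection{Finite quotients of enveloping algebras}

The following lemma is Jacobson's argument \cite{Jacobson}, written over a ring with the help of a Dickson-type product.

\begin{lemma}\label{lem:jacobson}
Let $R$ have positive characteristic, let $\g$ be a Lie $R$-algebra which is a finite free module, and let $M$ be a $\g$-module which is finite over $R$. Then $U(\g)$ has a quotient algebra $A$, finite free over $R$, such that the action on $M$ factors through $A$ and $\g\to A$ is a split injection of modules. If the data are weighted and $\g$ has a homogeneous basis, then $A$ is weighted and has a homogeneous basis.
\end{lemma}

\begin{proof}
Let $N\geq2$ kill $R$. For indeterminates $\lambda_1,\dots,\lambda_n$ over $\Z/N$, with $n\geq1$, put
\[\chi(T)=\prod_{j}(T-\lambda_j),\qquad q(T)=\prod_{a\in(\Z/N)^n}(T-a_1\lambda_1-\dots-a_n\lambda_n).\]
The coefficients of $q$ are symmetric, so they are polynomials in those of $\chi$. We have $q(0)=0$ and $q(T+\lambda_1)=q(T)$. Since $1,\lambda_1,\dots,\lambda_1^{n-1}$ are linearly independent over the symmetric polynomials, Euclidean division shows that
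\begin{equation}\label{eq:divides}
\chi(S)\ \text{ divides }\ q(T+S)-q(T).
\end{equation}
By specialization, any monic $\chi\in R[T]$ of degree $n$ yields a monic $q\in R[T]$ of degree $N^n\geq2$ satisfying \eqref{eq:divides}. Setting $T=0$ shows that $\chi$ divides $q$.

Let $e_1,\dots,e_s$ be a basis of $\g$. By Cayley--Hamilton, some monic $\chi_i$ of positive degree kills the action of $e_i$ on $\g\oplus M$. Let $q_i$ be the corresponding polynomial and $z_i=q_i(e_i)\in U(\g)$. Then $z_i$ kills $M$. Let $T$ be right multiplication by $e_i$ and $S=\ad_{e_i}$. These operators commute, and for $y\in\g$,
\[z_iy-yz_i=\big(q_i(T+S)-q_i(T)\big)y=0\]
by \eqref{eq:divides}. So $z_i$ is central. By the Poincar\'e--Birkhoff--Witt theorem, the products $\prod e_i^{\alpha_i}\prod z_i^{\beta_i}$ with $\alpha_i<\deg q_i$ form a basis of $U(\g)$. Hence $A=U(\g)/(z_1,\dots,z_s)$ has a finite basis containing the $e_i$. In the weighted case, apply Cayley--Hamilton with homogeneous generators; the $z_i$ are then homogeneous.
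\end{proof}

\subsubsection{Lowering the projective dimension}

Until the end of the proof of Proposition \ref{prop:weighted}, $\Lambda$ is a field or $\Z$, and $P=\Lambda[x_1,\dots,x_n]$, where all variables have the same positive weight. Modules and Lie algebras over $P$ are finite and weighted, and so are covers. All choices are homogeneous, and weights of modules are shifted when necessary. The ring $P$ is a Noetherian factorial domain of finite global dimension.

We use the following remark twice. If $\g$ and $\h$ are Lie algebras which are projective modules, $b\in P$ is non-zero, and $\h\to\g/b\g$ is any morphism, then
\begin{equation}\label{eq:dilatation}
\g\times_{\g/b\g}\h\ \text{ is projective and maps onto }\h.
\end{equation}
Indeed, it is an extension of $\h$ by the module $b\g\cong\g$.

\begin{lemma}\label{lem:product}
Let $a,b\in P$ be non-zero. If all Lie algebras killed by $a$ and all Lie algebras killed by $b$ have covers, then so do all Lie algebras killed by $ab$.
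\end{lemma}

\begin{proof}
Let $abL=0$, and choose a cover $\g\to L/aL$. The Lie algebra $L_1=L\times_{L/aL}\g$ maps onto $L$, and is isomorphic as a module to $\g\oplus aL$. Since $b$ kills $aL$, the natural morphism $L_1\to\g\times_{\g/b\g}(L_1/bL_1)$ is bijective. Choose a cover $\h\to L_1/bL_1$. By \eqref{eq:dilatation}, $\g\times_{\g/b\g}\h$ is a cover of $L_1$, hence of $L$.
\end{proof}

The next lemma is the key step. The idea is that $bL$ is isomorphic to $L$ as a module but is abelian modulo $b^2L$, so that it can be improved by a linear construction.

\begin{lemma}\label{lem:key}
If all torsion Lie algebras over $P$ have covers, then all Lie algebras over $P$ have covers.
\end{lemma}

\begin{proof}
Let $a\neq0$ kill the torsion submodule of $L$, and let $\g\to L/aL$ be a cover. Then $L\times_{L/aL}\g$ maps onto $L$, and its underlying module $\g\oplus aL$ is torsion-free. We may thus assume that $L$ is torsion-free, of projective dimension $r\geq1$. By induction on $r$, it suffices to construct a torsion-free Lie algebra of projective dimension less than $r$ which maps onto $L$.

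\smallskip\noindent\textbf{Step 1: a torsion module.}
Choose a free submodule $F_0\subset L$ such that $X_0=L/F_0$ is torsion, and $b\neq0$ with $bX_0=0$. Let $u_1,\dots,u_m$ generate the module $\Hom_P(L,X_0)$, with $u_1$ the projection. Put
\[u=(u_1,\dots,u_m)\colon L\longrightarrow X:=X_0^m.\]
Since $\Ext^r(F_0,-)=0$ and $\Ext^{r+1}(L,-)=0$, the long exact sequence of $F_0\to L\to X_0$ gives
\begin{equation}\label{eq:ext}
\Ext^{r+1}(X,-)=0,\qquad u^*\colon\Ext^r(X,-)\to\Ext^r(L,-)\ \text{ is surjective}.
\end{equation}
Choose a surjection $F_1\to X_0$ with $F_1$ free, and let $\epsilon\colon F=F_1^m\to X$ be the induced map. The Lie algebra $\gl_m(P)$ acts on $F$ and on $X$, and $\epsilon$ is equivariant.

\smallskip\noindent\textbf{Step 2: making $u$ equivariant.}
Consider the torsion Lie algebra
\[\overline L=\{(l,c)\in L/b^2L\times\gl_m(P/bP)\mid u\circ\ad_l=c\circ u\}.\]
It maps onto $L/b^2L$, because each $u_i\circ\ad_l$ is a linear combination of the $u_j$. Choose a cover $\h_0\to\overline L$ and put $\h=\gl_m(P)\times_{\gl_m(P/bP)}\h_0$. By \eqref{eq:dilatation}, $\h$ is projective. It comes with a surjective morphism $\phi\colon\h\to L/b^2L$ and a morphism $c\colon\h\to\gl_m(P)$ such that
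\begin{equation}\label{eq:equivariant}
u([\phi(h),y])=c(h)\,u(y)\qquad(h\in\h,\ y\in L).
\end{equation}

\smallskip\noindent\textbf{Step 3: a cocycle.}
The Lie algebra $L_1=L\times_{L/bL}\h$ maps onto $L$, and acts on $F$ and $X$ through $c$. For $z=(l,h)\in L_1$, write
\[l\equiv\phi(h)+by\pmod{b^2L}.\]
As $L$ is torsion-free, $y$ is unique modulo $bL$. So $D(z)=u(y)$ defines a linear map $D\colon L_1\to X$. For a second element $z'=(l',h')$ we have
\[[l,l']\equiv\phi([h,h'])+b\big([\phi(h),y']-[\phi(h'),y]\big)\pmod{b^2L}.\]
By \eqref{eq:equivariant}, this gives $D([z,z'])=z\cdot D(z')-z'\cdot D(z)$. Consequently
\[L_2=\{(z,v)\in L_1\ltimes F\mid D(z)=\epsilon(v)\}\]
is a Lie subalgebra of the semi-direct product. It is torsion-free, and it maps onto $L_1$, hence onto $L$.

\smallskip\noindent\textbf{Step 4: the projective dimension of $L_2$.}
There are exact sequences of modules
\[0\to L\xrightarrow{\ j\ }L_1\to\h\to0,\qquad 0\to L_2\to L_1\oplus F\xrightarrow{D-\epsilon}X\to0,\]
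where $j(y)=(by,0)$, so that $Dj=u$. Since $\h$ and $F$ are projective, $j$ identifies $\Ext^r(L_1\oplus F,-)$ with $\Ext^r(L,-)$. The second sequence therefore yields an exact sequence
\[\Ext^r(X,-)\xrightarrow{\ u^*\ }\Ext^r(L,-)\to\Ext^r(L_2,-)\to\Ext^{r+1}(X,-).\]
By \eqref{eq:ext}, $\Ext^r(L_2,-)=0$.
\end{proof}

\begin{proposition}\label{prop:weighted}
Every finite weighted Lie algebra over $P$ has a weighted cover.
\end{proposition}

\begin{proof}
We treat fields first and then $\Lambda=\Z$, each time by induction on $n$. By Lemmas \ref{lem:key} and \ref{lem:product}, it is enough to cover a Lie algebra $L$ killed by an irreducible homogeneous element $f\in P$. If $P$ is a field, there is nothing to prove.

Suppose that $f$ has positive degree. We claim that there are forms $f_1,\dots,f_{n-1}\in P$ of the same positive degree which make $P/fP$ a finite module over $P'=\Lambda[y_1,\dots,y_{n-1}]$, with $y_i$ acting as $f_i$. This is clear for $n=1$, and over a field it is graded Noether normalization. Over $\Z$ we use the following theorem (\cite{BE}; see also \cite{CMPT,GLL}): \emph{if all the fibres over $\operatorname{Spec}\Z$ of a closed subscheme $Y\subset\mathbb P^m_\Z$ have dimension $e$, there are $e+1$ forms of the same positive degree without common zero on $Y$.} Since $f$ is non-zero modulo every prime, this applies to $Y=\{f=0\}\subset\mathbb P^{n-1}_\Z$ with $e=n-2$. The ring $P/(f,f_1,\dots,f_{n-1})$ then vanishes in large weights, and the claim follows from the graded Nakayama lemma. Now $L$ is finite over $P'$, so by induction it has a cover $\g'$ over $P'$. Then $P\otimes_{P'}\g'\to L$ is a cover over $P$.

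The remaining case is that of $\Lambda=\Z$ and $f=\pm p$, with $p$ prime. By the case of fields, $L$ has a cover $\overline\g$ over $\overline P=\mathbb F_p[x_1,\dots,x_n]$. Being weighted and projective, $\overline\g$ has a homogeneous basis. Let $A$ be given by Lemma \ref{lem:jacobson} for $M=0$. Left multiplication embeds $\overline\g$ in $\gl(A)=\gl_s(\overline P)$, and evaluation at $1$ shows that the image is a direct summand. So $\gl_s(\overline P)/\overline\g$ has projective dimension at most $1$ over $P$. The inverse image of $\overline\g$ in $\gl_s(P)$ is therefore projective, and it is a cover of $L$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:cover}}

Let $P=\Z[c_{ij}^k]$, with $1\leq i<j\leq n$ and $1\leq k\leq n$. Give the free $P$-module on $e_1,\dots,e_n$ the alternating bracket $[e_i,e_j]=\sum_kc_{ij}^ke_k$, and let $L_n$ be its quotient by the ideal generated by all Jacobiators. If the $e_i$ and the $c_{ij}^k$ have weight $1$, then $L_n$ is a finite weighted Lie algebra. By Proposition \ref{prop:weighted}, it has a cover $\g_n$. After adding an abelian direct factor, $\g_n$ is free of some rank $\nu(n)$.

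Let $L$ be a Lie $R$-algebra spanned by $n$ elements. A choice of structure constants gives a ring morphism $P\to R$ and a surjective morphism $R\otimes_PL_n\to L$. Hence $R\otimes_P\g_n$ maps onto $L$. \qed

\begin{corollary}\label{cor:module}
Let $L$ be a finite Lie $R$-algebra and $M$ an $L$-module which is finite over $R$. There are a cover $\g\to L$ and a surjection of $\g$-modules $W\to M$ such that $\g$ and $W$ are finite free over $R$.
\end{corollary}

\begin{proof}
Let $x_1,\dots,x_n$ span $L$. Choose a surjection $W=R^m\to M$ and matrices $a_i$ lifting the action of the $x_i$. Their entries, together with a choice of structure constants, generate a Noetherian subring $R_0\subset R$. The Lie $R_0$-algebra generated by the pairs $(x_i,a_i)$ lies in $(\sum R_0x_i)\times\gl_m(R_0)$, so it is finite. Apply Theorem \ref{thm:cover} to its $R$-span in $L\times\gl_m(R)$.
\end{proof}

\subsection{Existence: proof of Theorem \ref{thm:existence}}

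The two items of the theorem are the case $G=\A$ of the two propositions below. General $G$ will be needed for universality.

\subsubsection{Lie $\infty$-algebroids over any ring}

\begin{proposition}\label{prop:infty}
Let $G$ be a Lie-Rinehart $\infty$-algebra, and let $\pi\colon C\to G$ be a surjective quasi-isomorphism of complexes, with all $C_i$ projective. Then $C$ has a Lie $\infty$-algebroid structure for which $\pi$ is a morphism.
\end{proposition}

\begin{proof}
We use the degrees of Section \ref{sec:infty}. Put $\ell_1=\dd$ and $\rho=\rho_G\pi$. There is a symmetric bracket $\ell_2$ with the Leibniz rule: on a free module, let it vanish on pairs of basis elements, and in general project from a free module containing $C$ as a direct summand. The difference $\pi\ell_2-\ell_2^G(\pi\,\cdot,\pi\,\cdot)$ is $\cO$-bilinear. Since the modules $\bigodot^kC$ are projective, we can correct $\ell_2$ and choose $\ell_k$ for $k\geq3$ so that $\pi$ preserves all brackets. Axioms (i) and (ii) of Definition \ref{def:infty} then hold.

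Let $J_k$ be the component of $J=\ell\circ\ell$ with $k$ arguments. It takes values in the exact complex $\ker\pi$, and it is $\cO$-multilinear. Indeed, when one argument is multiplied by $f$, the terms in $\rho(x_i)[f]$ produced by an inner and by an outer $\ell_2$ cancel, as in \cite[Section 2.3]{LGL}. The other terms differentiating $f$ occur only for $k=2,3$, and vanish by (ii). Moreover $J\circ\ell=\ell\circ J$. The difference is a sum of terms $\pm\ell(\ell(x_I),\ell(x_{I'}),\dots)$ over ordered pairs of disjoint non-empty sets, and the terms for $(I,I')$ and $(I',I)$ are opposite because $\ell$ is odd.

We have $J_1=0$. If $k\geq2$ and $J_i=0$ for $i<k$, then $J_k\circ\ell_1=\ell_1\circ J_k$. A chain map from $\bigodot^kC$ to an exact complex is null-homotopic, so $J_k=\ell_1\circ\tau+\tau\circ\ell_1$ for some $\tau\colon\bigodot^kC\to\ker\pi$. Replacing $\ell_k$ by $\ell_k-\tau$ kills $J_k$ and preserves all that was achieved before. We conclude by induction on $k$.
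\end{proof}

\subsubsection{dg-Lie algebroids of finite rank}

\begin{proposition}\label{prop:strict}
Assume that $\cO$ has enough constants. Let $G$ be a dg-Lie-Rinehart algebra, and let $C\to G$ be a surjective quasi-isomorphism of complexes, with $C$ of finite rank. If $\cO$ has positive characteristic or $C$ has finite length, there is a surjective quasi-isomorphism of dg-Lie-Rinehart algebras $E\to G$, where $E$ has finite rank and length at most that of $C$.
\end{proposition}

\begin{proof}
For a morphism $\pi\colon E\to G$ with $E$ standard, put
\[M_i=\{(z,g)\in E_{i-1}\times G_i\mid \dd z=0,\ \pi z=\dd g\},\]
so that $M_0=G_0$. These are the cycles of the mapping cone of $\pi$, and for $i\geq1$ they are representations of $E_0$. Consider the condition
\[(\ast_n)\qquad(\dd,\pi)\colon E_i\to M_i\ \text{ is surjective for }0\leq i\leq n.\]
It implies that the cone is exact in degrees $\leq n$. It also implies that $\pi$ is surjective in these degrees: for $g\in G_i$, first lift $(0,\dd g)\in M_{i-1}$ to some $z$, and then lift $(z,g)\in M_i$.

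\smallskip\noindent\textbf{Step 1: degree zero.}
The module $G_0$ is finite over $\cO$, hence over $\cR$. Theorem \ref{thm:cover} gives a cover $\g\to G_0$ which is a free $\cR$-module. Then $E=E_0=\cO\otimes_\cR\g$ satisfies $(\ast_0)$.

\smallskip\noindent\textbf{Step 2: under $(\ast_n)$, the module $M_{n+1}$ is finite.}
Lift $\pi$ to a chain map $\tilde\pi\colon E\to C$. The induced map from the cone of $\tilde\pi$ to the cone of $\pi$ is a surjective quasi-isomorphism, so it is surjective on cycles. The cone of $\tilde\pi$ has finite rank and is exact in degrees $\leq n$. Its cycles of degree $n+1$ therefore form a direct summand of a finite module.

\smallskip\noindent\textbf{Step 3: positive characteristic.}
Assume $(\ast_n)$, with $E_0=\cO\otimes_\cR\g$. By Step 2 and Lemma \ref{lem:jacobson}, $M_{n+1}$ is a quotient of a $\g$-module $W=A^m$ which is finite free over $\cR$. So $V=\cO\otimes_\cR W$ is a finite free representation mapping onto $M_{n+1}$. Let $\varphi$ and $\psi$ be the two components of this map. By Lemma \ref{lem:cells}, with $V$ in degree $n+1$, we obtain a morphism $E\langle V\rangle\to G$ satisfying $(\ast_{n+1})$. Degrees $\leq n$ have not changed. The union of the successive algebroids thus has finite rank and satisfies $(\ast_n)$ for all $n$.

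\smallskip\noindent\textbf{Step 4: any characteristic.}
We can still pass from $(\ast_n)$ to $(\ast_{n+1})$, at the cost of enlarging $E_0$. Apply Corollary \ref{cor:module} over $\cR$ to $E_0$ and $M_{n+1}$, and tensor with $\cO$. We get a surjection $E_0'\to E_0$ of Lie algebroids which are finite free modules, and a finite free representation $V$ of $E_0'$ mapping onto $M_{n+1}$. The kernel $K$ of $E_0'\to E_0$ is stably free. We make it free by adding to the cover a free abelian factor, which maps to zero and acts by zero.

Let $E'$ be given by Lemma \ref{lem:pullback}, and let $M_i'$ be the modules attached to $E'\to G$. The complexes $E'$ and $E$ have the same cycles in positive degrees. Hence $M_i'=M_i$ for $i\geq2$, while $M_1'=M_1\times_{E_0}E_0'$. It follows that $E'$ satisfies $(\ast_n)$. The representation $V'=V\times_{M_{n+1}}M'_{n+1}$ is an extension of $V$ by $K$ or by $0$, so it is finite free, and it maps onto $M'_{n+1}$. Then $E'\langle V'\rangle\to G$ satisfies $(\ast_{n+1})$.

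\smallskip\noindent\textbf{Step 5: truncation.}
Suppose that $C$, and hence $G$, has length at most $l$. By Step 4, choose $E$ satisfying $(\ast_{l+1})$. Then $H_i(\pi)$ is bijective for $i\leq l$. Let $\overline E$ be the quotient of $E$ by the differential ideal $\dd E_{l+1}\oplus\bigoplus_{i>l}E_i$. The induced morphism $\overline E\to G$ is a surjective quasi-isomorphism, and $\tilde\pi$ induces a quasi-isomorphism $\overline E\to C$. The cone of the latter is a bounded exact complex. All its terms are finite projective, except perhaps the leftmost one, $\overline E_l$. Such a complex splits, so $\overline E_l$ is finite projective as well.
\end{proof}

\subsection{Universality: proof of Theorem \ref{thm:universal}}

\begin{lemma}\label{lem:replace}
Let $G\to E'$ be a surjective quasi-isomorphism of Lie-Rinehart $\infty$-algebras in case \emph{(I)}, and of dg-Lie-Rinehart algebras otherwise, with $E'$ in $\mathbf C$. In cases \emph{(II)} and \emph{(III)}, assume that $G_i$ is finite for $i\geq1$. In case \emph{(III)}, assume also that $G$ has finite length. Then there is a surjective quasi-isomorphism $T\to G$ with $T$ in $\mathbf C$.
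\end{lemma}

\begin{proof}
As a chain map, $G\to E'$ has a section. For each $i\geq1$, choose a surjection $F_i\to G_i$ with $F_i$ free, and finite or zero when $G_i$ is. Let $C$ be the direct sum of $E'$ and of the complexes $F_i\xrightarrow{\mathrm{id}}F_i$ placed in degrees $i$ and $i-1$. The resulting chain map $C\to G$ is a quasi-isomorphism. It is surjective in positive degrees and on $H_0$, hence surjective. Apply Proposition \ref{prop:infty} or \ref{prop:strict}.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:universal})]
Call \emph{span for $\alpha$} a diagram $E'\xleftarrow{s}T\xrightarrow{q}E$ in $\mathbf C$ such that $s$ is a quasi-isomorphism and $H_0(q)=\alpha H_0(s)$. Put $G=E'\times_\A E$. The projection $G\to E'$ is a surjective quasi-isomorphism, because $E\to\A$ is one, and $G_i=E_i'\oplus E_i$ for $i\geq1$. Lemma \ref{lem:replace} gives a span for which $(s,q)\colon T\to G$ is a surjective quasi-isomorphism. This proves item (1).

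Keep this span. Let $t\colon E''\to E'$ be a morphism of $\mathbf C$, and let $(T'',s'',q'')$ be any span for $\alpha H_0(t)$. Form $T''\times_GT$ using $(ts'',q'')\colon T''\to G$. Its projection to $T''$ is a surjective quasi-isomorphism. The finiteness conditions of Lemma \ref{lem:replace} hold, since $T_i\to G_i$ splits for $i\geq1$. We thus obtain an object $S$ of $\mathbf C$, a quasi-isomorphism $a\colon S\to T''$ and a morphism $b\colon S\to T$ with $ts''a=sb$ and $q''a=qb$. Therefore
\begin{equation}\label{eq:natural}
q''(s'')^{-1}=qs^{-1}t\qquad\text{in }\Ho(\mathbf C).
\end{equation}

For $t=\mathrm{id}$, this shows that $\langle\alpha\rangle=qs^{-1}$ does not depend on the span. Equation \eqref{eq:natural} then reads $\langle\alpha H_0(t)\rangle=\langle\alpha\rangle t$. This identity passes to inverses of quasi-isomorphisms and to composites, so it holds for every arrow $t$ of $\Ho(\mathbf C)$. The identity span gives $\langle\mathrm{id}_\A\rangle=\mathrm{id}_E$. Hence $\langle H_0(t)\rangle=t$ for every $t\colon E'\to E$ in $\Ho(\mathbf C)$. Since also $H_0\langle\alpha\rangle=\alpha$, item (2) follows.
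\end{proof}

\section{Examples of universal dg-Lie algebroids, and two counter-examples}\label{sec:ex}

\subsection{Singular foliations in positive characteristic}

\subsubsection{Affine varieties}
Let $W\subset\mathbb A^d$ be an affine variety over a field of characteristic $p$, with coordinate ring $\cO$. A singular foliation on $W$ is a submodule $\mathcal F\subset\Der(\cO)$ closed under the bracket. If $\mathcal F$ has $n$ generators, Corollary \ref{cor:AZ} makes it the image of the anchor of a Lie algebroid on the trivial bundle of rank $\nu(np^d)$. By Corollary \ref{cor:affine}, it has a universal dg-Lie algebroid $E$ of finite rank. For an ideal $\mathcal I$ preserved by $\mathcal F$, the quotient $E/\mathcal IE$ is a dg-Lie algebroid of finite rank computing $\mathrm{Tor}^\cO(\mathcal F,\cO/\mathcal I)$. This is a strict form of the structure of \cite[Section 2.1.3]{LGL}.

\subsubsection{Projective varieties}

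\begin{proposition}
Let $X\subset\mathbb P^d$ be a projective variety over a field $\K$ of characteristic $p>0$. Every coherent sheaf $\mathscr A$ of Lie-Rinehart algebras on $X$ is resolved by a sheaf of dg-Lie algebroids whose terms are vector bundles of finite rank. If $X$ is smooth, the length can be taken to be at most $\dim X$.
\end{proposition}

\begin{proof}
The transition functions of $\mathscr O_X(p)$ are $p$-th powers, hence constants. So $\A=\bigoplus_{n\geq0}\Gamma(\mathscr A(pn))$ is a weighted Lie-Rinehart algebra over $\cO=\bigoplus_{n\geq0}\Gamma(\mathscr O_X(pn))$. Both are finite over $P=\K[x_0^p,\dots,x_d^p]$, which acts through constants. Run Steps 1--3 of Proposition \ref{prop:strict} with $P$ in place of $\cR$, using Proposition \ref{prop:weighted} and the weighted form of Lemma \ref{lem:jacobson}. The result is a dg-Lie algebroid resolving $\A$ by finite free weighted modules. Inverting the constants $x_i^p$ and taking weight zero gives the required sheaf $\mathscr E$. If $X$ is smooth of dimension $l$, the $l$-th syzygy $\mathscr E_l/\dd\mathscr E_{l+1}$ is locally free, and we truncate there.
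\end{proof}

\subsection{Lie-Rinehart algebras with zero anchor}

Take $\K=\cO$, of any characteristic. By Theorem \ref{thm:existence}, every Lie $\cO$-algebra with a resolution of finite rank and finite length has a strict one. This applies, for instance, to the kernel of the anchor of any finite Lie-Rinehart algebra on a smooth complex affine variety. The resolution must in general be changed.

\begin{example}
Let $\cO=\Lambda[t]$, with $\Lambda$ any field. Give the free module $C_0$ on $x,y,z,w$ the alternating bracket with $[x,y]=ty$, $[y,z]=tw$, and all other brackets of generators zero. The Jacobiator of $x,y,z$ is $t^2w$, so $\A=C_0/\cO t^2w$ is a Lie algebra. Any other lift of its bracket to $C_0$ differs from this one by multiples of $t^2w$, and so has the same Jacobiator modulo $t^3$. Hence the resolution $0\to\cO\to C_0\to\A$ carries no universal dg-Lie algebroid structure.
\end{example}

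\subsection{An algebra without enough constants}

The following example uses the classical fact that the invariant $3$-form of a simple Lie algebra of characteristic zero does not become exact on any finite-dimensional extension; see \cite{Hochschild}.

\begin{proposition}\label{prop:counter}
For $\K=\mathbb R$ and $\cO=C^\infty(\mathbb R^4)$, there is a Lie-Rinehart algebra $\A$ with a resolution $0\to\cO\to\cO^4\to\A$ which is not a quotient of any Lie algebroid of finite rank.
\end{proposition}

\begin{proof}
In coordinates $x_1,x_2,y_1,y_2$, the vector fields $e=y_1\partial_{x_1}+y_2\partial_{x_2}$ and $x_1\partial_{y_1}+x_2\partial_{y_2}$ generate a Lie algebra $\mathfrak s\cong\mathfrak{sl}_2(\mathbb R)$, which kills $\Delta=x_1y_2-x_2y_1$. Put
\[f=\exp(-1/\Delta^2),\qquad g=f\,\frac{x_1y_1+x_2y_2}{y_1^2+y_2^2}.\]
Since $\Delta^2\leq(x_1^2+x_2^2)(y_1^2+y_2^2)$, both functions extend smoothly by zero along $\Delta=0$. The function $f$ is invariant, it is not a zero divisor, and $e[g]=f$.

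Let $\mathcal B=\cO\otimes\mathfrak s$ be the action algebroid, and let $\delta$ denote Chevalley--Eilenberg differentials. Take $0\neq\omega\in\wedge^3\mathfrak s^*$ and $\beta=g\,\iota_e\omega$. As $\delta$ vanishes on $\wedge^2\mathfrak s^*$, we have $\delta\beta=f\omega$ on $\mathcal B$. So $\beta$ is a cocycle modulo $f$, and
\[[(a,s),(a',s')]=\big([a,a'],\ \rho(a)[s']-\rho(a')[s]+\beta(a,a')\big)\]
makes $\A=\mathcal B\oplus\cO/f\cO$ a Lie-Rinehart algebra with the announced resolution.

Suppose that a Lie algebroid $\mathcal L$ of finite rank maps onto $\A$. Lift this morphism to a linear map $(\theta,\lambda)\colon\mathcal L\to\mathcal B\oplus\cO$. Then $\theta$ is a surjective morphism, and $\delta\lambda+\theta^*\beta=f\gamma$ for some $2$-form $\gamma$ on $\mathcal L$. Applying $\delta$ and cancelling $f$ gives $\theta^*\omega=\delta\gamma$. The anchor vanishes at the origin. The fibre of $\mathcal L$ there is thus a finite-dimensional Lie algebra mapping onto $\mathfrak s$, on which $\omega$ becomes exact. By Levi's theorem this surjection splits, so $\omega$ is exact on $\mathfrak s$. This contradicts $\delta(\wedge^2\mathfrak s^*)=0$.
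\end{proof}

One case is left undecided by Theorem \ref{thm:existence}. Suppose that $\cO$ has enough constants and characteristic zero, and that $\A$ has a resolution of finite rank but infinite projective dimension. Step 4 of Proposition \ref{prop:strict} gives dg-Lie algebroids of finite rank which resolve $\A$ up to any prescribed degree, but the rank of $E_0$ may grow with that degree.

\medskip\noindent\textbf{Question.} \emph{In this situation, is there a single dg-Lie algebroid of finite rank which resolves $\A$ in all degrees?}

\end{document}
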